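\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[breaklinks]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\bd}{\overline d}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Large ultrametric subsets from a greedy covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Mendel and Naor that a compact metric
space of Hausdorff dimension $\alpha$ has a closed subset of dimension at least
$(1-\e)\alpha$ and ultrametric distortion $O(1/\e)$, and of the covering theorem
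behind it. Both follow from the nonlinear Dvoretzky theorem for finite weighted
spaces by one greedy selection, without trees and without Frostman's lemma. The
proof also shows that the balls in the covering theorem need only be dilated by a
universal constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A metric space $(X,d)$ embeds into a metric space $(Y,\rho)$ with distortion $D$
if, for some $f:X\to Y$ and $\lambda>0$, all the ratios $\rho(f(x),f(y))/d(x,y)$
with $x\ne y$ lie in $[\lambda,D\lambda]$. The metric $\rho$ is an ultrametric if
$\rho(x,z)\le\max\{\rho(x,y),\rho(y,z)\}$ for all $x,y,z$. Separable ultrametric
spaces are isometric to subsets of Hilbert space~\cite{VT79}.

The search for large, almost Euclidean subsets of metric spaces was begun by
Bourgain, Figiel and Milman~\cite{BFM86}, in analogy with Dvoretzky's theorem.
For finite spaces the answer is given by~\cite{BLMN05,MN07,NT12}: among any $n$
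points one can find $n^{1-\e}$ that embed into an ultrametric space with
distortion $2e/\e$, and the order $1/\e$ cannot be improved even for embeddings
into Hilbert space. Tao asked what happens when size is measured by the Hausdorff
dimension $\dim_H$. Mendel and Naor answered this with the following theorem,
which we state with the constants that our proof gives.

\begin{theorem}[{\cite[Thm.~1.4]{MN13}}]\label{thm:dim}
Fix $\alpha\in(0,\infty)$.
\begin{enumerate}
\item If $\e\in(0,1)$ and $X$ is a compact metric space with
$\dim_H(X)\ge\alpha$, then some closed $S\subseteq X$ with
$\dim_H(S)\ge(1-\e)\alpha$ embeds into an ultrametric space with distortion
$9/\e$.
\item There is a compact metric space $X_\alpha$ with $\dim_H(X_\alpha)=\alpha$
such that, for every $\e\in(0,1)$, no $S\subseteq X_\alpha$ with
$\dim_H(S)\ge(1-\e)\alpha$ embeds into Hilbert space with distortion less than
$1/(18\e)$.
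\end{enumerate}
\end{theorem}

They derived the first assertion from a statement about covers, of which the next
theorem is a sharper form. We write $B(x,r)$ for the closed ball of center $x$
and radius $r\ge0$.

\begin{theorem}\label{thm:cover}
Let $\mu$ be a finite Borel measure on a compact metric space $X$, and let
$\e\in(0,1)$. There is a closed $S\subseteq X$ that embeds into an ultrametric
space with distortion $9/\e$, such that every countable cover
$\{B(x_i,r_i)\}_{i\in I}$ of $S$ by balls of $X$ satisfies
\begin{equation}\label{eq:cover}
\sum_{i\in I}\mu(B(x_i,9r_i))^{1-\e}\ge\mu(X)^{1-\e}.
\end{equation}
\end{theorem}

In~\cite[Thm.~1.5]{MN13} the radii in~\eqref{eq:cover} are $c_\e r_i$ with
$c_\e=e^{O(1/\e^2)}$, and Question~1.6 there asks for the behavior of the best
$c_\e$ as $\e\to0$. A version in which $S$ carries a measure, known as the
ultrametric skeleton theorem, was obtained in~\cite{MN13b}. Mendel found a
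simpler argument for doubling spaces~\cite{Men21}, and recently one for all
compact spaces~\cite{Men26}, with distortion $16\lceil1/\e\rceil$ and
$c_\e=33\lceil1/\e\rceil$. A two-point space shows that $c_\e\ge1$, so by
Theorem~\ref{thm:cover} the best $c_\e$ lies in $[1,9]$ for every $\e$.

Our argument never uses the additivity of $\mu$. A \emph{submeasure} on $X$ is a
monotone function $\mu:2^X\to[0,\infty)$ with $\mu(\emptyset)=0$ and
$\mu(A\cup A')\le\mu(A)+\mu(A')$ for all $A,A'\subseteq X$. Put
\begin{equation}\label{eq:D}
D_\e=\frac{2}{\e(1-\e)^{(1-\e)/\e}}
=\frac2\e\left(1+\frac{\e}{1-\e}\right)^{(1-\e)/\e}\le\frac{2e}{\e}.
\end{equation}

\begin{theorem}\label{thm:sub}
Fix $\e\in(0,1)$ and $K\ge1$. Let $\mu$ be a submeasure on a compact metric space
$X$, with $\mu(X)=1$. Then there is a Borel probability measure $\nu$ on $X$
whose support $S$ embeds into an ultrametric space with distortion $(1+2/K)D_\e$,
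such that for all $x\in X$ and $r\ge0$,
\begin{equation}\label{eq:sub}
R>(2K+1)r\implies\nu(B(x,r))\le\mu(B(x,R))^{1-\e}.
\end{equation}
\end{theorem}

Take $K=4$, so that the distortion is at most $3e/\e<9/\e$. To deduce
Theorem~\ref{thm:cover}, we may assume that $\mu(X)=1$. Apply
Theorem~\ref{thm:sub} to the outer measure induced by $\mu$. Letting
$R\downarrow9r$ gives $\nu(B(x,r))\le\mu(B(x,9r))^{1-\e}$, and summing over a
cover of $S$ gives~\eqref{eq:cover}.

Theorem~\ref{thm:dim}(1) is just as quick. For $\beta>0$ the Hausdorff content
$\HH^\beta_\infty(A)$ is the infimum of $\sum_i r_i^\beta$ over the countable
covers of $A$ by balls $B(x_i,r_i)$, and
$\dim_H(A)=\inf\{\beta>0:\ \HH_\infty^\beta(A)=0\}$. Let $\eta=e\e/3<\e$ and
$\beta=(1-\e)\alpha/(1-\eta)<\alpha$. Then $0<\HH^\beta_\infty(X)<\infty$, and
$\mu=\HH^\beta_\infty/\HH^\beta_\infty(X)$ is a submeasure with
$\mu(B(x,R))\le R^\beta/\HH^\beta_\infty(X)$. Apply Theorem~\ref{thm:sub} with
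$\eta$ in place of $\e$. The distortion of $S$ is at most $3e/\eta=9/\e$, and for
some $C<\infty$ all balls satisfy
$\nu(B(x,r))\le Cr^{(1-\eta)\beta}=Cr^{(1-\e)\alpha}$. Summing over a cover of
$S$ shows that $\HH_\infty^{(1-\e)\alpha}(S)\ge1/C$, so
$\dim_H(S)\ge(1-\e)\alpha$.

Theorem~\ref{thm:sub} is proved in Sections~\ref{sec:reduction}--\ref{sec:NT},
and Theorem~\ref{thm:dim}(2) in Section~\ref{sec:lower}. Apart from textbook
facts, the only result used without proof is the existence of expander graphs,
which is needed only in Section~\ref{sec:lower}.

\subsection{An overview of the proof of Theorem~\ref{thm:sub}}

We may suppose that $X$ is finite. The weighted form of the finite nonlinear
Dvoretzky theorem then gives a measure of the right total mass on an almost
ultrametric subset. This measure obeys the desired bound on single points, but it
may overload larger sets. However, a \emph{minimal} overloaded set is itself
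useful: after scaling down, it carries a measure that obeys all the bounds and
has the largest total mass that they allow. We call sets with such a measure
saturated. We select well separated saturated sets greedily, in order of
decreasing diameter, treat each of them as one point, and apply the finite
theorem once. A minimal overloaded set would now be a saturated set that the
greedy rule should have preferred, so there is none.

The simplest earlier proof known to us is that of~\cite[Secs.~2--3]{Men26}. It
applies Bartal's decomposition lemma~\cite{Bar21} repeatedly at every scale, so
as to build an infinite tree whose vertices carry a core and an envelope. It then
propagates two inequalities for a flow down this tree, and extends the flow to a
measure on the boundary. To reach Theorem~\ref{thm:dim}(1) from there, as
in~\cite{MN13}, one also needs Frostman's lemma for general compact metric
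spaces~\cite{How95}. None of these steps occurs here. Scales appear only in the
short proof of the finite theorem, and the passage to compact spaces is a routine
weak$^*$ limit. We do not address the two-sided estimate that is the main result
of~\cite{Men26}.

The new step is the proof of Lemma~\ref{lem:finite}, and it draws on familiar
ideas. The selection rule is that of the Vitali and Besicovitch covering lemmas,
and saturated sets play the role of the saturated cubes in the classical proof of
Frostman's lemma; see~\cite[Chs.~2, 8]{Mat95}. Treating separated clusters as
points is the metric composition technique of~\cite{BLMN05}, and the metric that
we put on the clusters is taken from~\cite[Sec.~5]{MN13}. Discretization by nets
is also used in~\cite[Sec.~2]{MN13}. Sections~\ref{sec:NT} and~\ref{sec:lower}
are condensed versions of known arguments, credited there, and are included to
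make the proof complete.

\subsection{The low distortion regime}

Theorem~\ref{thm:sub} also contains the results of~\cite{MN13} on distortion
$2+\delta$, where $\delta\in(0,1/2)$. As $\theta\to0$ we have
$D_{1-\theta}=2+O(\theta\log(1/\theta))$. Hence $D_{1-\theta}\le2+\delta/2$ for
$\theta=c\delta/\log(1/\delta)$, where $c>0$ is a small universal constant. For
$K=9/\delta$ this gives $(1+2/K)D_{1-\theta}\le2+\delta$. So
Theorem~\ref{thm:cover} holds with distortion $2+\delta$, exponent $\theta$ and
radii $19r_i/\delta$, which is a form of~\cite[Thm.~1.9]{MN13}. If
$0<\dim_H(X)<\infty$, then the Hausdorff content with $\beta=\frac12\dim_H(X)$
yields a closed set $S$ of ultrametric distortion $2+\delta$ with
$\dim_H(S)\ge\frac\theta2\dim_H(X)$, which is~\cite[Thm.~1.7]{MN13}.

\section{Reduction to finite metric spaces}\label{sec:reduction}

Through the end of Section~\ref{sec:NT} we fix $\e\in(0,1)$ and $K\ge1$, and write
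\[
\theta=1-\e,\qquad L=(1+2/K)D_\e.
\]
We use the classical description of ultrametric distortion by chains.

\begin{definition}
A metric space $(S,d)$ is \emph{$D$-ultrametric} if all $x_0,\dots,x_k\in S$
satisfy
\begin{equation}\label{eq:chain}
d(x_0,x_k)\le D\max_{1\le\ell\le k}d(x_{\ell-1},x_\ell).
\end{equation}
\end{definition}

Such a space embeds into an ultrametric space with distortion $D$. Indeed, let
$\rho(x,y)$ be the infimum, over all chains in $S$ from $x$ to $y$, of the length
of the longest step. Then $d/D\le\rho\le d$, and concatenating chains shows that
$\rho$ is an ultrametric.

For a nonempty subset $A$ of a finite metric space $(X,d)$, put
\[
A^*=\{x\in X:\ d(x,A)\le K\diam(A)\},
\]
and put $\emptyset^*=\emptyset$. Note that $A\subseteq A^*$, and that
$A\subseteq E$ implies $A^*\subseteq E^*$. Given a submeasure $\mu$ on $X$, call
a measure $\nu$ on $X$ \emph{admissible} if
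\[
\forall A\subseteq X,\qquad \nu(A)\le\mu(A^*)^\theta.
\]

\begin{lemma}\label{lem:finite}
If $\mu$ is a submeasure on a finite metric space $X$ and $\mu(X)=1$, then there
is an admissible probability measure on $X$ whose support is $L$-ultrametric.
\end{lemma}

We postpone the proof to Section~\ref{sec:greedy}, and first use the lemma to
prove Theorem~\ref{thm:sub}.

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
For $n\in\N$ choose a finite set $X_n\subseteq X$ and a map $p_n:X\to X_n$ that
moves each point by at most $1/n$. Apply Lemma~\ref{lem:finite} to the submeasure
$A\mapsto\mu(p_n^{-1}(A))$ on $X_n$, and regard the resulting measure $\nu_n$ as
a measure on $X$. If $A=X_n\cap B(x,s)$ then $A^*\subseteq B(x,(2K+1)s)$, so
\[
\nu_n(B(x,s))\le\mu\big(B(x,(2K+1)s+1/n)\big)^\theta.
\]
Pass to a subsequence along which $\nu_n$ converges weak$^*$ to a probability
measure $\nu$. Then $\nu(V)\le\liminf_n\nu_n(V)$ for every open $V\subseteq X$.
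Given $R>(2K+1)r$, choose $s>r$ with $(2K+1)s<R$. Taking $V$ to be the open ball
of center $x$ and radius $s$ gives~\eqref{eq:sub}. Taking $V$ to be a small
neighborhood of a point of the support $S$ of $\nu$ shows that this point is the
limit of a sequence whose $n$th term lies in the support of $\nu_n$.
Hence~\eqref{eq:chain} passes to the limit, and $S$ is $L$-ultrametric.
\end{proof}

\section{Saturated sets: proof of Lemma~\ref{lem:finite}}\label{sec:greedy}

We need the weighted nonlinear Dvoretzky theorem for finite spaces. For constant
weights it is due to Naor and Tao~\cite{NT12}. Weights were introduced
in~\cite{BLMN05}, and the form below appears in~\cite[Sec.~5]{MN13}. A full proof
is given in Section~\ref{sec:NT}.

\begin{theorem}\label{thm:weighted}
For every finite metric space $Y$ and every $w:Y\to[0,\infty)$ there is a
$D_\e$-ultrametric subset $I\subseteq Y$ with
$\sum_{y\in I}w(y)^\theta\ge\big(\sum_{y\in Y}w(y)\big)^\theta$.
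\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
Call a nonempty set $T\subseteq X$ \emph{saturated} if it is $L$-ultrametric and
some admissible measure $\nu_T$, vanishing outside $T$, has total mass
$\mu(T^*)^\theta$. Every singleton $\{x\}$ is saturated, as witnessed by the mass
$\mu(\{x\})^\theta$ placed at $x$.

Choose $T_1,T_2,\dots$ in turn, letting $T_i$ be a saturated subset of
$X\setminus(T_1^*\cup\dots\cup T_{i-1}^*)$ of largest diameter. Since singletons
are saturated, we can continue until $T_1^*\cup\dots\cup T_m^*=X$. If $i<j$ then
$T_j$ was a candidate at step $i$ and is disjoint from $T_i^*$, so
\begin{equation}\label{eq:sep}
d(T_i,T_j)>K\diam(T_i)\ge K\diam(T_j).
\end{equation}
Define a metric on $\{1,\dots,m\}$ by $\bd(i,j)=\diam(T_i\cup T_j)$ for $i\ne j$.
The triangle inequality holds because $T_i\cup T_j$ and $T_j\cup T_k$ intersect.
By~\eqref{eq:sep},
\begin{equation}\label{eq:bd}
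\bd(i,j)\le(1+2/K)\,d(T_i,T_j).
\end{equation}
Apply Theorem~\ref{thm:weighted} to $\bd$ and the weights $w(i)=\mu(T_i^*)$,
whose sum is at least $\mu(X)=1$. With the resulting set $I$, put
\[
S=\bigcup_{i\in I}T_i,\qquad\nu=\sum_{i\in I}\nu_{T_i}.
\]
Then $\nu$ vanishes outside $S$, and $\nu(X)=\sum_{i\in I}w(i)^\theta\ge1$. As an
admissible measure has mass at most $\mu(X)^\theta=1$, two assertions remain to
be checked.

\smallskip
\noindent\emph{$S$ is $L$-ultrametric.}
Take a chain $x_0,\dots,x_k\in S$ whose longest step has length $s$, and let
$x_\ell\in T_{i_\ell}$. If the chain stays in $T_{i_0}$, then $d(x_0,x_k)\le Ls$
because $T_{i_0}$ is $L$-ultrametric. If it leaves $T_{i_0}$ and ends there, then
$d(x_0,x_k)\le\diam(T_{i_0})\le s$ by~\eqref{eq:sep}. If $i_k\ne i_0$, then
by~\eqref{eq:bd},
\[
d(x_0,x_k)\le\bd(i_0,i_k)\le D_\e\max_{1\le\ell\le k}\bd(i_{\ell-1},i_\ell)\le Ls.
\]

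\smallskip
\noindent\emph{$\nu$ is admissible.}
Otherwise, let $A$ be minimal under inclusion among the sets with
$\nu(A)>\mu(A^*)^\theta$. The set $A\cap S$ satisfies the same inequality, so
$A\subseteq S$, and therefore $A$ is $L$-ultrametric. Consider the measure
\[
\nu_A(E)=\frac{\mu(A^*)^\theta}{\nu(A)}\,\nu(A\cap E).
\]
If $E\supseteq A$ then $\nu_A(E)=\mu(A^*)^\theta\le\mu(E^*)^\theta$. For any other
$E$, the minimality of $A$ gives
$\nu_A(E)\le\nu(A\cap E)\le\mu((A\cap E)^*)^\theta\le\mu(E^*)^\theta$. Thus
$\nu_A$ is admissible, and $A$ is saturated.

Let $i$ be the least index for which $A$ meets $T_i$. Then
$A\subseteq\bigcup_{j\ge i}T_j$, so $A$ is disjoint from
$T_1^*\cup\dots\cup T_{i-1}^*$ and was a candidate at step $i$. On subsets of
$T_i$ the measure $\nu$ agrees with the admissible measure $\nu_{T_i}$, so
$A\not\subseteq T_i$. Hence $A$ also meets some $T_j$ with $j>i$.
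By~\eqref{eq:sep} and $K\ge1$ we get $\diam(A)\ge d(T_i,T_j)>\diam(T_i)$,
contrary to the choice of $T_i$.
\end{proof}

\section{Proof of Theorem~\ref{thm:weighted}}\label{sec:NT}

The following is the argument of Naor and Tao~\cite{NT12}, run with weights. It
builds on~\cite{MN07} and on the random partitions of~\cite{CKR04}.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Discard the points of weight zero and normalize $w$ to be a probability measure
on $(Y,d)$. Let $U$ be uniform on $[0,1]$, and for $n\in\Z$ put
\[
r_n=\theta^{(n+U)/\e},\qquad R_n=r_n/\theta.
\]
A given $t>0$ lies in $(r_n,R_n]$ exactly when $n+U-\e\log_\theta t\in(0,\e]$. So
these intervals are disjoint, and their union $\Omega$ contains $t$ with
probability $\e$. For each $n$ sample an infinite sequence of points of $Y$ with
law $w$, all the samples being independent of each other and of $U$. Let $z_n(y)$
be the first term of the $n$th sequence that lies in $B(y,R_n)$, which exists
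almost surely. Define
\[
I=\{y\in Y:\ d(y,z_n(y))\le r_n\text{ for all }n\in\Z\}.
\]

If $x,y\in I$ and $d(x,y)\le R_n-r_n$, then $z_n(x)$ and $z_n(y)$ both lie in
$B(x,R_n)\cap B(y,R_n)$, so they coincide. Given a chain in $I$ whose longest
step has length $s>0$, choose $n$ with $R_{n+1}-r_{n+1}<s\le R_n-r_n$. Then $z_n$
is constant along the chain, so the distance between its ends is at most
$2r_n=D_\e(R_{n+1}-r_{n+1})<D_\e s$. Hence $I$ is $D_\e$-ultrametric.

Fix $y\in Y$, and let $\lambda$ be the measure on $(0,\infty)$ given by
$\lambda((a,b])=\log\frac{w(B(y,b))}{w(B(y,a))}$. Its total mass is
$\log(1/w(y))$. Given $U$, the points $z_n(y)$ are independent, and $z_n(y)$ has
the law $w$ conditioned on $B(y,R_n)$. By Jensen's inequality and Fubini's
theorem,
\[
\Pr[y\in I]=\E\left[\prod_{n\in\Z}\frac{w(B(y,r_n))}{w(B(y,R_n))}\right]
=\E\big[e^{-\lambda(\Omega)}\big]\ge e^{-\E[\lambda(\Omega)]}=w(y)^\e.
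\]
Thus $\E\big[\sum_{y\in I}w(y)^\theta\big]\ge\sum_{y\in Y}w(y)=1$, and some
outcome of $I$ is as required.
\end{proof}

\section{Impossibility results}\label{sec:lower}

It remains to prove Theorem~\ref{thm:dim}(2). As in~\cite[Sec.~10]{MN13}, the
space $X_\alpha$ is an infinite composition of expander graphs. We let the graphs
grow, so that one space serves all $\e$.

\subsection{Subsets of expanders}

By~\cite{LPS88} there are arbitrarily large connected non-bipartite $18$-regular
graphs whose adjacency eigenvalues other than $18$ have modulus at most
$2\sqrt{17}<9$. Let $V$ be the vertex set of such a graph, with the shortest path
metric $d$, and let $n=|V|$. Let $P$ be the transition matrix of its simple
random walk, and let $J$ be the matrix with all entries $1/n$. In the operator
norm on $\ell_2(V)$ we have
\begin{equation}\label{eq:mix}
\forall t\in\N,\qquad\|P^t-J\|\le2^{-t}.
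\end{equation}
In particular $P^t$ has positive entries once $2^t>n$, so
$\diam(V)\le1+\log_2n$. The next lemma, and its proof by a Poincar\'e inequality
for a power of the graph, follow~\cite[Sec.~5]{BLMN05}.

\begin{lemma}\label{lem:expander}
If $Y\subseteq V$ embeds into Hilbert space with distortion $D\ge1$, then
$|Y|\le16n^{1-1/(18D)}$.
\end{lemma}

\begin{proof}
Assume that $p=|Y|/n>0$. Choose $t\in\N$ with $8/p\le2^t<16/p$, and write $Q=P^t$
and $Q(A)=\sum_{x,y\in A}Q_{xy}$. By~\eqref{eq:mix}, $Q(A)/|A|$ is within $p/8$
of $|A|/n$ for every nonempty $A\subseteq V$. Fix a nonempty $A\subseteq Y$ that
maximizes $\sigma=Q(A)/|A|$. Then $\sigma\ge7p/8$, and so $|A|\ge3pn/4$. For
$x\in A$, the inequality $Q(A\setminus\{x\})\le\sigma(|A|-1)$ gives
$2\sum_{y\in A}Q_{xy}\ge\sigma$.

Let $f$ map $A$ into Hilbert space with $d(x,y)\le\|f(x)-f(y)\|\le Dd(x,y)$,
translated so that $\sum_{x\in A}f(x)=0$. Applying~\eqref{eq:mix} to the
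coordinates of $f$, extended by zero to $V$, gives
$\sum_{x,y\in A}Q_{xy}\langle f(x),f(y)\rangle\le\frac p8\sum_{x\in A}\|f(x)\|^2$.
Since $Q_{xy}=0$ when $d(x,y)>t$,
\[
(Dt)^2\sigma|A|\ge\sum_{x,y\in A}Q_{xy}\|f(x)-f(y)\|^2
\ge\Big(\sigma-\frac p4\Big)\sum_{x\in A}\|f(x)\|^2
\ge\frac\sigma2\sum_{x\in A}\|f(x)\|^2.
\]
So at least half of the points $x\in A$ have $\|f(x)\|\le2Dt$, and these points
lie in one ball of $V$ of radius $4Dt$. Therefore
$3pn/8\le19^{4Dt}\le2^{17Dt}\le(16/p)^{17D}$. This gives $n\le(16/p)^{18D}$, which
is the required bound.
\end{proof}

\subsection{Expander fractals}

\begin{proof}[Proof of Theorem~\ref{thm:dim}(2)]
Choose graphs $(V_k,d_k)_{k\ge1}$ as above whose sizes $n_k$ tend to infinity.
Omitting the small graphs, we may assume that $\diam(V_k)\le n_k^{1/\alpha}$.
Repeating each graph often enough, we may assume that $\log n_k=o(k)$. Put
$N_k=n_1\cdots n_k$ and $N_0=1$. Then both $n_k$ and $16^k$ are $N_k^{o(1)}$.

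Let $X_\alpha=\prod_{k\ge1}V_k$. If $x,y\in X_\alpha$ first differ in coordinate
$k$, define
\[
d(x,y)=N_k^{-1/\alpha}d_k(x_k,y_k)\in\big[N_k^{-1/\alpha},N_{k-1}^{-1/\alpha}\big].
\]
To check the triangle inequality for distinct $x,y,z$, consider the first
coordinate $k$ in which they do not all agree. Either $x_k,y_k,z_k$ are distinct,
and the triangle inequality for $d_k$ applies, or, say, $x_k=y_k\ne z_k$, and
then $d(x,y)\le d(x,z)=d(y,z)$. The metric $d$ induces the product topology, so
$X_\alpha$ is compact.

A $k$-cylinder is a subset of $X_\alpha$ obtained by fixing the first $k$
coordinates. There are $N_k$ of them, each of diameter at most $N_k^{-1/\alpha}$,
so $\dim_H(X_\alpha)\le\alpha$. If $N_k^{-1/\alpha}\le r<N_{k-1}^{-1/\alpha}$,
then a ball of radius $r$ lies in a $(k-1)$-cylinder. Its measure under the
product of the uniform probability measures is thus at most $n_k/N_k$. For each
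$\beta<\alpha$ this is at most $C_\beta N_k^{-\beta/\alpha}\le C_\beta r^\beta$,
with $C_\beta$ independent of $k$. Hence $\dim_H(X_\alpha)=\alpha$.

Suppose that $S\subseteq X_\alpha$ embeds into Hilbert space with distortion $D$.
Inside a given $(k-1)$-cylinder, pick one point of $S$ from each $k$-cylinder
that meets $S$. These points form a rescaled copy of a subset of $V_k$, so by
Lemma~\ref{lem:expander} there are at most $16n_k^{1-1/(18D)}$ of them. It
follows that the number of $k$-cylinders meeting $S$ is at most
\[
16^kN_k^{1-1/(18D)}=N_k^{1-1/(18D)+o(1)}.
\]
Therefore $\dim_H(S)\le(1-1/(18D))\alpha$, and $\dim_H(S)\ge(1-\e)\alpha$ forces
$D\ge1/(18\e)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar21}
Y.~Bartal.
\newblock Advances in metric Ramsey theory and its applications.
\newblock arXiv:2104.03484, 2021.

\bibitem{BLMN05}
Y.~Bartal, N.~Linial, M.~Mendel, and A.~Naor.
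\newblock On metric Ramsey-type phenomena.
\newblock {\em Ann. of Math. (2)}, 162(2):643--709, 2005.

\bibitem{BFM86}
J.~Bourgain, T.~Figiel, and V.~Milman.
\newblock On Hilbertian subsets of finite metric spaces.
\newblock {\em Israel J. Math.}, 55(2):147--152, 1986.

\bibitem{CKR04}
G.~Calinescu, H.~Karloff, and Y.~Rabani.
\newblock Approximation algorithms for the 0-extension problem.
\newblock {\em SIAM J. Comput.}, 34(2):358--372, 2004/05.

\bibitem{How95}
J.~D. Howroyd.
\newblock On dimension and on the existence of sets of finite positive Hausdorff
measure.
\newblock {\em Proc. London Math. Soc. (3)}, 70(3):581--604, 1995.

\bibitem{LPS88}
A.~Lubotzky, R.~Phillips, and P.~Sarnak.
\newblock Ramanujan graphs.
\newblock {\em Combinatorica}, 8(3):261--277, 1988.

\bibitem{Mat95}
P.~Mattila.
\newblock {\em Geometry of sets and measures in Euclidean spaces}.
\newblock Cambridge University Press, 1995.

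\bibitem{Men21}
M.~Mendel.
\newblock A simple proof of Dvoretzky-type theorem for Hausdorff dimension in
doubling spaces.
\newblock arXiv:2104.11944, 2021.

\bibitem{Men26}
M.~Mendel.
\newblock Regular ultrametric skeletons.
\newblock arXiv:2607.18525, 2026.

\bibitem{MN07}
M.~Mendel and A.~Naor.
\newblock Ramsey partitions and proximity data structures.
\newblock {\em J. Eur. Math. Soc.}, 9(2):253--275, 2007.

\bibitem{MN13}
M.~Mendel and A.~Naor.
\newblock Ultrametric subsets with large Hausdorff dimension.
\newblock {\em Invent. Math.}, 192(1):1--54, 2013. arXiv:1106.0879.

\bibitem{MN13b}
M.~Mendel and A.~Naor.
\newblock Ultrametric skeletons.
\newblock {\em Proc. Natl. Acad. Sci. USA}, 110(48):19256--19262, 2013.

\bibitem{NT12}
A.~Naor and T.~Tao.
\newblock Scale-oblivious metric fragmentation and the nonlinear Dvoretzky
theorem.
\newblock {\em Israel J. Math.}, 192(1):489--504, 2012.

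\bibitem{VT79}
I.~A. Vestfrid and A.~F. Timan.
\newblock A universality property of Hilbert spaces.
\newblock {\em Dokl. Akad. Nauk SSSR}, 246(3):528--530, 1979.

\end{thebibliography}

\end{document}
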